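\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[Extension of intrinsically Lipschitz sections]{Extension of intrinsically Lipschitz sections: a criterion, a classification, and sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

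\begin{abstract}
The extension theorem of Di Donato and Le Donne places a partially defined intrinsically Lipschitz graph in a level set of a Lipschitz function that is biLipschitz on fibers. It requires one-dimensional fibers and an auxiliary hypothesis. We replace that hypothesis by a necessary and sufficient condition, a form of which is sufficient for fibers of any dimension. We then classify the connected subRiemannian Lie groups $N\rtimes\R^m$, with $\R^m$ horizontal, in which all intrinsically Lipschitz graphs extend. In Carnot groups $N\rtimes H$ we extend Vittone's theorem to Lipschitz connected non-abelian $H$, and we show that the best constant of the extension is of order $L^\sigma$, for an explicit integer $\sigma$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The intrinsically Lipschitz graphs of Franchi, Serapioni, and Serra Cassano \cite{FSSC06} are a basic tool of geometric measure theory in Carnot groups. Di Donato and Le Donne \cite{DDLD} defined them for any continuous, open, surjective map $\pi:X\to Y$ from a metric space to a topological space. This paper asks when a partially defined graph extends, and at what cost. We write $F_y:=\pi^{-1}(y)$ for $y\in Y$, and $F_x:=F_{\pi(x)}$ for $x\in X$.

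\begin{defi}
Let $L\ge1$. A nonempty set $S\subset X$ is an \emph{$L$-graph} if
\[
d(p,q)\le L\,d(p,F_q),\qquad\forall p,q\in S.
\]
An \emph{intrinsically Lipschitz graph} is an $L$-graph for some $L$. It is \emph{entire} if it meets every fiber.
\end{defi}

Thus $L$-graphs are the images of the intrinsically $L$-Lipschitz sections over subsets of $Y$. A map $\tau:X\to Z$ is \emph{$k$-biLipschitz on fibers} if it is a $k$-biLipschitz bijection from each fiber onto the metric space $Z$. If $\tau$ is also Lipschitz, its level sets are entire intrinsically Lipschitz graphs \cite[Theorem 1.4.i]{DDLD}. The extension theorem \cite[Theorem 1.4.ii]{DDLD} is a converse. It starts from one such map $\tau$, with $Z=\R$, and assumes that $X$ is geodesic and that certain gauges built from the level sets of $\tau$ are Lipschitz on suitable cones. It concludes that an $L$-graph lies in the zero set of a Lipschitz function that is biLipschitz on fibers. A vector-valued variant with similar hypotheses is in \cite{DD23}.

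In Carnot groups, extension in codimension one is proved in \cite{FS16}, and explicit constants in special groups are in \cite{NY,PSV}. The strongest earlier result known to us is due to Vittone \cite[Theorems 1.4 and 1.5]{Vit}, from whom the level-set point of view comes. It covers horizontal, hence abelian, fibers of any dimension, and its statement gives no rate for the constant. For graphs over a horizontal subgroup, which we do not treat, see the positive result of \cite{DDF} and the counterexamples of \cite{AM}.

\medskip

The hypothesis on gauges cannot simply be removed: even in the Euclidean plane, a graph with two points may have no extension (Example~\ref{exa:plane}). Our first result identifies what is needed. Fix $\tau:X\to Z$ that is $k$-Lipschitz and $k$-biLipschitz on fibers.

\begin{defi}
A \emph{chain} $c$ is a finite sequence in $X$, each of whose steps $(x,x')$ is labelled as a \emph{jump} or as a \emph{slide}. A slide must stay in one fiber. Let $J(c)$ be the sum of $d(x,x')$ over the jumps, and $V(c)$ the sum of $d_Z(\tau x,\tau x')$ over the slides. A nonempty set $S\subset X$ is \emph{$(\lambda,M)$-transverse} if
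\[
d_Z(\tau p,\tau q)\le\lambda V(c)+MJ(c)
\]
for all $p,q\in S$ and all chains $c$ from $p$ to $q$.
\end{defi}

A complete metric space $Z$ is \emph{$\kappa$-injective} if every $1$-Lipschitz map from a subset of a metric space into $Z$ has a $\kappa$-Lipschitz extension. By McShane's theorem, $\ell^m_\infty$ is $1$-injective and Euclidean $\R^m$ is $\sqrt m$-injective.

\begin{theorem}[Criterion for extensions as level sets]\label{thmA}
Let $\pi$ and $\tau$ be as above, and let $S\subset X$ be nonempty.

\noindent{\rm\bf(\ref{thmA}.i)} Assume that $Z$ is $\kappa$-injective and that $S$ is $(\lambda,M)$-transverse, with $\kappa\lambda<1$. Set $K_1:=k+\kappa M$ and $K_2:=k/(1-\kappa\lambda)$. Then $S$ lies in an entire $(1+K_1K_2)$-graph. If $Z$ is a normed space, this graph is the zero set of a $K_1$-Lipschitz map $X\to Z$ that is $K_2$-biLipschitz on fibers.

\noindent{\rm\bf(\ref{thmA}.ii)} Assume that $Z=\R$ and that $Y$ is connected. Then $S$ lies in the zero set of a Lipschitz function $X\to\R$ that is biLipschitz on fibers if and only if $S$ is $(\lambda,M)$-transverse for some $\lambda<1$ and some $M$.
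\end{theorem}

By (\ref{thmA}.ii), no weaker hypothesis gives the conclusion of \cite[Theorem 1.4.ii]{DDLD}. The proof of Theorem~\ref{thmA} is short, and the main work is to decide when transversality holds. We do this completely for Lie groups with horizontal fibers. For a semidirect product $G=N\rtimes H$ with a left-invariant distance, $\pi$ is always the projection $G\to G/H$, and $|g|:=d(1,g)$. Riemannian distances count as subRiemannian.

\begin{theorem}[Classification of Lie groups]\label{thmB}
Let $G=N\rtimes H$ be a connected Lie group with a left-invariant subRiemannian distance. Assume that $H\simeq\R^m$ and that its Lie algebra $\fh$ is horizontal. The following are equivalent:
\begin{enumerate}
\item[(a)] Every intrinsically Lipschitz graph lies in an entire one.
\item[(b)] For every $L$ there is $K$ such that every $L$-graph lies in the zero set of a $K$-Lipschitz map $G\to\R^m$ that is $K$-biLipschitz on fibers.
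\item[(c)] For all $n,n'\in N$ one has
\[
\min\{|hnh^{-1}|,|h^{-1}n'h|\}=o(|h|)\qquad\text{as $h\to\infty$ in $H$.}
\]
\item[(d)] Both of the following hold.
\begin{enumerate}
\item[(d1)] No operator $\ad_\xi$, with $\xi\in\fh$, has both an eigenvalue with positive real part and one with negative real part.
\item[(d2)] The orbits of $H$ are bounded in every continuous, cocompact, isometric action of $G$ on a Euclidean space whose linear part fixes no nonzero vector.
\end{enumerate}
\end{enumerate}
\end{theorem}

If $N$ is nilpotent, then (d2) is automatic (Remark~\ref{rem:nil}). So extension holds in all nilpotent groups $G$ as above and in all negatively curved groups $N\rtimes\R$. It fails in $\mathrm{Sol}=\R^2\rtimes\R$. In the Iwasawa group $N\rtimes A$ of a symmetric space of noncompact type, it holds exactly when the rank is one.

\medskip

Our last result concerns a Carnot group $G=N\rtimes H$, with $N$ and $H$ nontrivial homogeneous subgroups. The first layer splits as $\fg_1=\fn_1\oplus\fh_1$. Set
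\[
\sigma:=\min\big\{j\ge1:\ \ad_{\xi_1}\cdots\ad_{\xi_j}\fn_1=0\text{ for all }\xi_1,\dots,\xi_j\in\fh_1\big\}.
\]
This integer is at most the step of $G$. Recall that $H$ is \emph{Lipschitz $\ell$-connected} if there is $C$ such that, for $0\le j\le\ell$, every $\Lambda$-Lipschitz map $\mathbb S^j\to H$ has a $C\Lambda$-Lipschitz extension to the ball.

\begin{theorem}[Sharp extension in Carnot groups]\label{thmC}
Let $G=N\rtimes H$ be as above. There is a constant $C$ for which the following hold.

\noindent{\rm\bf(\ref{thmC}.i)} If $H$ is Lipschitz $(\dim N-1)$-connected, then every $L$-graph lies in an entire $CL^\sigma$-graph. If $H$ is abelian, the latter can be taken to be the zero set of a $CL^\sigma$-Lipschitz map that is $C$-biLipschitz on fibers.

\noindent{\rm\bf(\ref{thmC}.ii)} For every $L\ge C$ there is an $L$-graph with two points that lies in no entire $L'$-graph with $L'<L^\sigma/C$.
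\end{theorem}

Here $\dim$ is the topological dimension. The hypothesis in (\ref{thmC}.i) holds for abelian $H$. It also holds for the Heisenberg groups $\mathbb H^\ell$ and the jet groups $J^s(\R^\ell)$ with $\ell\ge\dim N$, by \cite{WY}. It is the weakest possible hypothesis in terms of $H$ and $\dim N$ (Remark~\ref{rem:conn}), although we do not claim that it is necessary for each individual $G$. When $G$ is a Heisenberg group, $\sigma=2$. This is compatible with the constant-preserving extension of \cite{NY}, which uses a different family of cones.

\medskip

\textbf{Section~\ref{sec2}} contains the proof of Theorem~\ref{thmA} and the planar example. \textbf{Section~\ref{sec3}} collects estimates on curves in semidirect products. Theorem~\ref{thmB} is proved in \textbf{Section~\ref{sec4}}, and Theorem~\ref{thmC} in \textbf{Section~\ref{sec5}}.

\section{Transverse sets and extensions}\label{sec2}

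We extend $\tau|_S$ to a map $g$ that is a contraction along the fibers, and we take the set where $g=\tau$.

\begin{proof}[Proof of Theorem~\ref{thmA}.i]
Let $d_*(x,x')$ be the infimum of $\lambda V(c)+MJ(c)$ over the chains from $x$ to $x'$. This is a pseudodistance for which $\tau|_S$ is $1$-Lipschitz. Let $g:X\to Z$ be an extension of $\tau|_S$ that is $\kappa$-Lipschitz for $d_*$. Chains with one step show that $g$ is $\kappa M$-Lipschitz for $d$, and that
\[
d_Z(gx,gx')\le\kappa\lambda\,d_Z(\tau x,\tau x')\qquad\text{if }F_x=F_{x'}.
\]
Hence $g\circ(\tau|_{F_y})^{-1}$ is a contraction of $Z$ for each $y$. So $\Gamma:=\{g=\tau\}$ meets each fiber exactly once, and it contains $S$.

Let $x_1,x_2\in\Gamma$ and $x\in F_{x_2}$. Then
\begin{align*}
d_Z(\tau x,\tau x_2)&\le d_Z(\tau x,\tau x_1)+d_Z(gx_1,gx)+d_Z(gx,gx_2)\\
&\le K_1d(x_1,x)+\kappa\lambda\,d_Z(\tau x,\tau x_2).
\end{align*}
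Thus $d(x,x_2)\le K_1K_2\,d(x_1,x)$, and so $d(x_1,x_2)\le(1+K_1K_2)d(x_1,x)$. Taking the infimum over $x$ shows that $\Gamma$ is a $(1+K_1K_2)$-graph.

If $Z$ is normed, take $f:=\tau-g$. It is $K_1$-Lipschitz. On each fiber it is $\tau$ followed by the identity minus a $\kappa\lambda$-contraction, so it is a $K_2$-biLipschitz bijection onto $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}.ii]
Sufficiency is (\ref{thmA}.i) with $\kappa=1$. Conversely, let $f$ vanish on $S$ and be $K$-Lipschitz and $K$-biLipschitz on fibers. Each $f_y:=f\circ(\tau|_{F_y})^{-1}$ is a $kK$-biLipschitz homeomorphism of $\R$. The sections with images $\tau^{-1}(0)$ and $\tau^{-1}(1)$ are intrinsically Lipschitz, hence continuous \cite[Theorem 1.2.i]{DDLD}. Since $Y$ is connected, $f_y(1)-f_y(0)$ has constant sign. So we may assume that every $f_y$ is increasing.

The function $g:=\tau-f/(kK)$ is $2k$-Lipschitz and equals $\tau$ on $S$. On each fiber, its difference quotients with respect to $\tau$ lie in $[0,\lambda]$, where $\lambda:=1-(kK)^{-2}$. Summing the increments of $g$ along a chain shows that $S$ is $(\lambda,2k)$-transverse.
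\end{proof}

\begin{exa}\label{exa:plane}
Let $\omega(t):=t^3/(1+t^2)$, which is a Lipschitz homeomorphism of $\R$. On the Euclidean plane set $\pi(t,x):=t-\omega^{-1}(x)$. The fibers are the curves $F_y=\{(t,\omega(t-y)):t\in\R\}$, and $\tau(t,x):=t$ is Lipschitz and biLipschitz on fibers. The points $(0,0)$ and $(1,0)$ lie in different fibers, so they form an intrinsically Lipschitz graph.

Suppose that they lie in an entire $L$-graph, whose point in $F_y$ has first coordinate $t(y)$. The continuous function $t(y)-y$ vanishes at $0$ and at $1$. At any of its zeros $y_0$ we have
\[
|t(y)-t(y_0)|\le L\,d\big((y_0,0),F_y\big)\le L|y-y_0|^3 .
\]
So $t(y)-y$ has derivative $-1$ at each zero. Such a function has at most one zero, which is a contradiction.
\end{exa}

\section{Horizontal curves in semidirect products}\label{sec3}

\subsection{Preliminaries}
In Theorems~\ref{thmB} and~\ref{thmC} the horizontal space splits as $\Delta=(\Delta\cap\fn)\oplus(\Delta\cap\fh)$. After a biLipschitz change of distance, we assume that the sum is orthogonal. For $n\in N$ and $h\in H$ set $\pi_N(nh):=n$ and $\tau(nh):=h$. The homomorphism $\tau$ does not increase the length of horizontal curves, so it is $1$-Lipschitz. It is an isometry on each fiber. In particular $|n|\le|nh|+|h|\le2|nh|$. Hence, for all $x,x'\in G$,
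\begin{gather}
d(x,F_{x'})\le|\pi_N(x^{-1}x')|\le2d(x,F_{x'}),\label{eq:fib}\\
d(\tau x,\tau x')\le\tfrac12d(x,x')\quad\Longrightarrow\quad d(x,x')\le4d(x,F_{x'}).\label{eq:half}
\end{gather}

Let $\gamma:[0,1]\to G$ be a horizontal curve with $\gamma(0)=1$. Write $\gamma(t)=n(t)h(t)$ and $\gamma^{-1}\dot\gamma=u+v$, with $u\in\Delta\cap\fn$ and $v\in\Delta\cap\fh$. Then
\begin{equation}\label{eq:ode}
h^{-1}\dot h=v,\qquad n^{-1}\dot n=\Ad_hu.
\end{equation}
We set $V:=\int\|v\|$ and $J:=\int\|u\|$, so that $|h(t)|\le V$. If $p,q$ belong to an $L$-graph and $\gamma(1)=p^{-1}q$, then
\begin{equation}\label{eq:cone}
d(\tau p,\tau q)=|h(1)|\le d(p,q)\le L|n(1)|.
\end{equation}
Transversality will therefore follow from upper bounds on $|n(1)|$.

\subsection{Curves with small higher-order velocity}

\begin{lem}\label{lem:nsw}
Let $G$ be a connected subRiemannian Lie group with horizontal space $\Delta$. Set $\Delta_1:=\Delta$ and $\Delta_{j+1}:=[\Delta,\Delta_j]$, and fix a norm on $\fg$. Let $V,J\ge0$, and let $\nu:[0,1]\to G$ be an absolutely continuous curve from $1$ with
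\[
\nu^{-1}\dot\nu=w_1+\dots+w_s,\qquad w_j\in\Delta_j,\qquad\int\|w_j\|\le\Lambda V^{j-1}J.
\]
Assume either that $V+J\le T$, or that $G$ is nilpotent and simply connected. Then
\[
|\nu(1)|\le C(\theta V+\theta^{1-s}J),\qquad\forall\theta\in(0,1].
\]
The constant $C$ depends only on $G$, $s$, $\Lambda$ and, in the first case, on $T$.
\end{lem}

\begin{proof}
Let $R:=\max_{j\le s}(V^{j-1}J)^{1/j}$. Since $V^{j-1}J=(\theta V)^{j-1}\theta^{1-j}J$, we have $R\le\theta V+\theta^{1-s}J$ for all $\theta\in(0,1]$. So it suffices to prove $|\nu(1)|\le CR$. After a reparametrization, $\|w_j\|\le(s\Lambda+1)R^j$ almost everywhere.

For $R$ below some $R_0>0$, the bound is the local equivalence between the Carnot--Carath\'eodory distance and the weighted control distance, in which brackets of length $j$ may be used with speed $R^j$ \cite[Theorem 4]{NSW}. For $R_0\le R\le T$, it holds because $\nu(1)$ stays in a compact set. This settles the first case.

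In a Carnot group, dilations remove the restriction on $R$. A simply connected nilpotent $G$ is the image of a free Carnot group with first layer $\Delta$ under a $1$-Lipschitz homomorphism. The $j$-th layer is mapped onto $\Delta_j$, so we can lift each $w_j$ by a fixed linear section and apply the Carnot case.
\end{proof}

\section{Applications to Lie groups}\label{sec4}

In this section we prove Theorem~\ref{thmB}. We identify $H$ with $\fh$, so that $|h|=\|h\|$. The implication (b)$\Rightarrow$(a) is \cite[Theorem 1.4.i]{DDLD}.

\subsection{The obstructions}

\begin{proof}[Proof of {\rm(a)}$\Rightarrow${\rm(c)}]
Suppose that there are $n,n'\in N$, $c>0$ and $h_j\to\infty$ such that $|h_jnh_j^{-1}|$ and $|h_j^{-1}n'h_j|$ are at least $c|h_j|$. Put $p_j:=n'$ and $q_j:=h_jn$. Then $|h_j|\le d(p_j,q_j)\le|h_j|+|n|+|n'|$, and
\[
\pi_N(p_j^{-1}q_j)=(n')^{-1}h_jnh_j^{-1},\qquad\pi_N(q_j^{-1}p_j)=n^{-1}h_j^{-1}n'h_j.
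\]
By \eqref{eq:fib}, after discarding finitely many indices, the pairs $\{p_j,q_j\}$ are $L$-graphs with $L$ independent of $j$.

The group $N$ is unbounded. So we can inductively choose $g_j\in N$ such that, for $i\ne j$, the sets $S_i:=g_i\{p_i,q_i\}$ and $S_j$ are at distance at least $2(|h_i|+|h_j|)$. By \eqref{eq:half}, their union is a $\max\{L,4\}$-graph. Suppose it lies in an entire $L'$-graph, and let $z_j$ be the point of that graph in $g_jH$. Then $d(g_jp_j,z_j)\le L'|n'|$ and $d(g_jq_j,z_j)\le L'|n|$. This contradicts $d(p_j,q_j)\to\infty$.
\end{proof}

\begin{proof}[Proof of {\rm(c)}$\Rightarrow${\rm(d)}]
Fix $\xi\in\fh$ and put $h_t:=\exp(t\xi)$. For $b\in\R$, let $\fg^b$ be the real generalized eigenspace of $\ad_\xi$ for the eigenvalues with real part $b$. These spaces grade $\fg$. Suppose that $b>0$ and $0\ne\zeta\in\fg^b$. Then $\zeta\in[\xi,\fg]\subset\fn$. Put $\zeta_t:=\Ad_{h_t}\zeta$. The $\fg^b$-component of $\Ad_{\exp\zeta_t}\xi$ is $[\zeta_t,\xi]$, whose norm exceeds $e^{bt/2}$ for large $t$. Since $\log\|\Ad_g\|\le C|g|$, we get $|h_t\exp(\zeta)h_t^{-1}|\ge ct$ for large $t$. In the same way, an eigenvalue with negative real part gives $n'\in N$ with $|h_t^{-1}n'h_t|\ge ct$. So (c) implies (d1).

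Suppose that $H$ has unbounded orbits in an action as in (d2). Since $H$ is a product of $m$ one-parameter subgroups, one of them, say $h_t$, has unbounded orbits. Thus $h_t\cdot0=tw+O(1)$ with $w\ne0$. Choose $g=nh\in G$ whose linear part moves $w$. For large $|t|$,
\[
\|h_t^{-1}gh_t\cdot0\|=\|gh_t\cdot0-h_t\cdot0\|\ge c|t|.
\]
The orbit map is Lipschitz and $h$ commutes with $h_t$. So $|h_t^{-1}nh_t|\ge c'|t|$ for large $t$ of both signs, and (c) fails with $n'=n$.
\end{proof}

\subsection{The main estimate}
Assume (d). The commuting operators $\ad_\xi$, $\xi\in\fh$, give a decomposition $\fg=\bigoplus_\beta\fg^\beta$, where $\beta\in\fh^*$ runs over the real parts of the weights. By (d1), any two nonzero $\beta$ are positive multiples of each other. So we can choose an orthonormal basis $e_1,\dots,e_m$ of $\fh$ in which every $\beta$ is a nonnegative multiple of the first coordinate. For a horizontal curve $\gamma=nh$ from $1$, set
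\[
a:=\max_th_1(t)\ge0,
\]
where $h_1$ is the first coordinate of $h$.

\begin{prop}\label{prop:main}
There is $C_0$ with the following property. For every $\eta>0$ there is $C_\eta$ such that all horizontal curves from $1$ satisfy
\begin{equation}\label{eq:main}
|n(1)|\le C_0a+\eta V+C_\eta J.
\end{equation}
\end{prop}

\begin{proof}
Call a function of $\gamma$ \emph{controlled} if there is $C_0$ such that, for every $\eta>0$, the function is at most $C_0a+\eta V+C_\eta(J+1)$ for some $C_\eta$. Constants are controlled, and so are sums and positive multiples of controlled functions.

\smallskip\noindent\emph{Step 0: it suffices to show that $|n(1)|$ is controlled.}
Assume that it is, fix $\eta$, and put $T:=C_\eta/\eta$. If $V+J\ge T$, the additive constant $C_\eta$ is at most $\eta(V+J)$. This gives \eqref{eq:main} with $2\eta$ in place of $\eta$.

If $V+J\le T$, choose $s$ with $\fg=\Delta_1+\dots+\Delta_s$, and expand $\Ad_hu=\sum_i\ad_h^iu/i!$. Since $\fh\subset\Delta$, the $i$-th term lies in $\Delta_{i+1}$. For $i<s$ it has norm at most $CV^i\|u\|$. The sum of the terms with $i\ge s$ has norm at most $C_TV^s\|u\|$, and we distribute it linearly among $\Delta_1,\dots,\Delta_s$. By \eqref{eq:ode}, Lemma~\ref{lem:nsw} applies to $n$, and a small $\theta$ gives \eqref{eq:main}.

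From now on we lift $\gamma$ to the universal cover $\tilde G=\tilde N\rtimes H$. This preserves $a,V,J$ and does not decrease $|n(1)|$.

\smallskip\noindent\emph{Step 1: if $\rho$ is a finite-dimensional representation of $\tilde G$, then $\log^+\|\rho(n(1))\|$ is controlled.}
We complexify $\rho$ and denote its differential by the same letter. For $\xi\in\fh$ write $\rho(\xi)=A(\xi)+B(\xi)$, where $A(\xi)$ acts on each generalized weight space of $\rho(\fh)$ by the real part of the weight. All these operators commute. For $\zeta\in\fg^\beta$, the operator $\rho(\zeta)$ shifts the real parts of the weights by $\beta$. That is,
\begin{equation}\label{eq:shift}
e^{A(\xi)}\rho(\zeta)e^{-A(\xi)}=e^{\beta(\xi)}\rho(\zeta).
\end{equation}
In each generalized weight space choose a basis in which $\rho(\fh)$ is triangular. Rescale the basis vectors so that, when they are declared orthonormal, the off-diagonal part of $\rho(\xi)$ has norm at most $\eta\|\xi\|$. Then the Hermitian part of $B(\xi)$ has norm at most $\eta\|\xi\|$, while $\|A(e_1)\|$ does not depend on $\eta$. Set
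\[
W(t):=e^{-aA(e_1)}\,\rho(n(t))\,e^{aA(e_1)}\,e^{B(h(t))}.
\]
Then $W(0)=I$, and \eqref{eq:ode} gives
\[
W^{-1}\dot W=e^{A(h-ae_1)}\rho(u)e^{-A(h-ae_1)}+B(v).
\]
We have $\beta(h(t)-ae_1)\le0$ for every $\beta$. So, by \eqref{eq:shift}, the first term has norm at most $C_\eta\|u\|$. Only the Hermitian part of $W^{-1}\dot W$ contributes to the growth of $\|W\|$, whence $\log\|W(1)\|\le\eta V+C_\eta J$. Therefore
\[
\log\|\rho(n(1))\|\le2\|A(e_1)\|\,a+2\eta V+C_\eta J.
\]
Returning to a fixed norm adds a constant that depends on $\eta$.

\smallskip\noindent\emph{Step 2: if $\mu:\tilde G\to\R$ is a continuous homogeneous quasimorphism, then $|\mu(n(1))|$ is controlled.}
Recall that this means that $\mu(gg')-\mu(g)-\mu(g')$ is bounded and that $\mu(g^j)=j\mu(g)$ for $j\in\mathbb Z$. Such a map is additive on abelian subgroups. It grows at most linearly with respect to any left-invariant Riemannian distance.

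Fix $T>0$. Cut $\gamma$ into $\ell\le1+(V+J)/T$ arcs, with $V_i+J_i\le T$ on the $i$-th arc. Let $n^{(i)}h^{(i)}$ be the increment of $\gamma$ along that arc. Then
\[
n(1)h(1)=n^{(1)}h^{(1)}\cdots n^{(\ell)}h^{(\ell)},\qquad\mu(h(1))=\sum_i\mu(h^{(i)}).
\]
By \eqref{eq:ode}, $n^{(i)}$ is at Riemannian distance at most $C_TJ_i$ from $1$. Hence
\[
|\mu(n(1))|\le\sum_i|\mu(n^{(i)})|+C\ell\le C'\ell+C_T'J,
\]
with $C'$ independent of $T$. Take $T:=C'/\eta$.

\smallskip\noindent\emph{Step 3: nilpotent actions.}
Let $U$ be a simply connected nilpotent Lie group and $K\subset\mathrm{Aut}(U)$ a compact group. Let $\psi:\tilde G\to U\rtimes K$ be a continuous homomorphism with cocompact image. Then $\tilde G$ acts on $U$ by isometries of a $K$-invariant, left-invariant Riemannian distance $d_U$. We claim that $d_U(1,n(1)\cdot1)$ is controlled.

The Zariski closure of $\psi(H)$ is abelian. By the Jordan decomposition it is the product of a subgroup of $U$ and a reductive group, and the latter can be conjugated into $K$ \cite{Mos}. Conjugating $\psi$ changes $d_U(1,g\cdot1)$ by a bounded amount. So we may assume that, for all $\xi\in\fh$,
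\[
\psi_*\xi=\xi'+\xi'',\qquad\xi'\in\fu,\quad\xi''\in\mathfrak k,\quad[\xi',\xi'']=0.
\]
In particular $\exp(t\xi)\cdot1=\exp(t\xi')$.

The action descends to the Euclidean space $E:=U/[U,U]$. Let $E_0$ be the space of vectors fixed by its linear part. The action on $E/E_0$ is cocompact, and its linear part fixes no nonzero vector. The displacement function of a central element of $\tilde G$ on $E/E_0$ is $\tilde G$-invariant, hence bounded. So this element acts as a translation by a fixed vector, that is, trivially. We thus have an action of $G$ itself, and (d2) shows that the class of $\xi'$ lies in $E_0$. Writing $\fu=\fu_1\supset\fu_2\supset\cdots$ for the lower central series, we obtain
\[
[\xi',\psi_*\fg]\subset\fu_2,\qquad\forall\xi\in\fh.
\]
Consequently, in the finite sum
\[
\psi_*(\Ad_hu)=\sum_{j\ge1}\frac{1}{(j-1)!}\Ad_{\exp h''}\ad_{h'}^{j-1}\psi_*u,
\]
the $j$-th term has norm at most $CV^{j-1}\|u\|$, and it lies in $\fu_j$ if $j\ge2$. Write $\psi(n(t))=\nu(t)k(t)$ with $\nu(t)\in U$ and $k(t)\in K$. Then $\nu^{-1}\dot\nu$ is the image under $\Ad_{k}$ of the $\fu$-component of this sum. Since $n(1)\cdot1=\nu(1)$, the claim follows from Lemma~\ref{lem:nsw} in $U$, with $\Delta=\fu$.

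\smallskip\noindent\emph{Step 4: conclusion.}
We use word lengths with respect to compact generating sets. On $\tilde G$, word length and $|\cdot|$ agree up to multiplicative and additive constants. We need four known facts.
\begin{enumerate}
\item The exponential radical $R$ of $\tilde G$ is a closed connected normal subgroup, contained in the nilradical. It satisfies $|\exp\zeta|\le C\log(2+\|\zeta\|)$ for all $\zeta\in\mathfrak r$, and $\tilde G/R$ is locally a product of a group of polynomial growth and a semisimple group \cite[Section 6]{Cor}. Being simply connected, $\tilde G/R$ equals $P\times Q$, with $P$ of polynomial growth and $Q$ semisimple without compact factors.
\item Modulo a compact normal subgroup, $P$ is a closed cocompact subgroup of a group $U\rtimes K$ as in Step 3 \cite{Los}.
\item Each simple factor of $Q$ with infinite center has virtually cyclic center, and carries a continuous homogeneous quasimorphism $\mu_i$ that does not vanish on the center; see \cite{GW} and \cite[Section 7]{BIW}.
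\item By Ado's theorem, $\fg$ has a faithful representation $\rho$ in which the nilradical acts by nilpotent operators.
\end{enumerate}

Let $g\in\tilde G$ have image $(g_P,g_Q)$ in $P\times Q$. By (2), $P$ acts properly and cocompactly on $U$. So
\begin{equation}\label{eq:P}
|g_P|\le C\big(1+d_U(1,g\cdot1)\big).
\end{equation}
By the Cartan decomposition of the adjoint group of $Q$, we can write $g_Q=g'z$, with $z$ central and $|g'|\le C(1+\log^+\|\Ad_{g_Q}\|)$. By (3), $|z|\le C(1+\sum_i|\mu_i(z)|)$. Moreover $|\mu_i(z)|\le|\mu_i(g_Q)|+C(1+|g'|)$. Thus
\begin{equation}\label{eq:Q}
|g_Q|\le C\Big(1+\log^+\|\Ad_{g_Q}\|+\sum_i|\mu_i(g_Q)|\Big).
\end{equation}
Finally, write $g=g''\exp\zeta$, with $\zeta\in\mathfrak r$ and $|g''|\le C(1+|g_P|+|g_Q|)$. By (4), $\rho(\zeta)$ is a fixed polynomial in the unipotent operator $\rho(g'')^{-1}\rho(g)$. So $\log(2+\|\zeta\|)\le C(1+|g''|+\log^+\|\rho(g)\|)$, and (1) gives
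\begin{equation}\label{eq:R}
|g|\le C\big(1+|g_P|+|g_Q|+\log^+\|\rho(g)\|\big).
\end{equation}
Apply \eqref{eq:P}--\eqref{eq:R} to $g=n(1)$. By Steps 1--3, $|n(1)|$ is controlled.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thmB}}

\begin{proof}[Proof of {\rm(d)}$\Rightarrow${\rm(b)}]
Let $S$ be an $L$-graph. Put $b:=LC_0$, and let $Z$ be $\R^m$ with the norm
\[
\|\xi\|_*:=\max\{(1+b)|\xi_1|,|\xi_2|,\dots,|\xi_m|\}.
\]
This space is isometric to $\ell^m_\infty$, so it is $1$-injective.

Consider a horizontal curve between two points $p,q\in S$, translated so as to start at $1$. Reversing it if necessary, we assume $h_1(1)\le0$. Then $a+|h_1(1)|\le\int|v_1|$. By \eqref{eq:cone} and \eqref{eq:main},
\[
\|h(1)\|+b|h_1(1)|\le b\int|v_1|+L\eta V+LC_\eta J.
\]
Hence
\[
\|\tau p-\tau q\|_*\le\lambda\int\|v\|_*+LC_\eta J,\qquad\text{where }\lambda:=\frac b{1+b}+L\eta\sqrt m.
\]
Fix $\eta$ so that $\lambda<1$. Given a chain $c$ from $p$ to $q$, replace its slides by segments in the fibers and its jumps by geodesics. The resulting curve has $J\le J(c)$ and $\int\|v\|_*\le V(c)+(1+b)J(c)$. So $S$ is $(\lambda,LC_\eta+1+b)$-transverse for $\tau:G\to Z$. Theorem~\ref{thmA}.i gives (b), with a constant that depends only on $L$ and $G$.
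\end{proof}

\begin{rem}\label{rem:nil}
Condition (d2) holds if $N$ is nilpotent. We use the standard fact that a connected nilpotent group of Euclidean isometries, whose linear part fixes no nonzero vector, has exactly one fixed point. Let $G$ act on $E$ as in (d2), and let $E^N$ be the space of vectors fixed by the linear part of $N$. The unique fixed point of $N$ in $E/E^N$ is fixed by $G$, so $E=E^N$ by cocompactness. Hence the linear part of $H$ fixes no nonzero vector, and $H$ has a fixed point.

In general (d2) does not follow from (d1). Let $N=\mathbb C\rtimes\R$, with $\R$ acting by rotations, and let $G=N\times\R$ and $H=\{(t,0,t):t\in\R\}$. Here $\ad\fh$ consists of nilpotent operators, but (d2) fails for the action on $\mathbb C$. So extension fails, although $G$ carries a flat left-invariant metric.
\end{rem}

\section{Applications to Carnot groups}\label{sec5}

In this section we prove Theorem~\ref{thmC}. We denote the layers by $\fg_j$ and the dilations by $\delta_r$. The algebra $\fh\simeq\fg/\fn$ is generated by $\fh_1$. So the span of $\Ad_H\fn_1$ is the sum of the spaces $\ad_{\fh_1}^{j-1}\fn_1\subset\fg_j$, which are nonzero exactly for $j\le\sigma$. Therefore
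\begin{equation}\label{eq:poly}
\Ad_h\zeta=\sum_{j=1}^\sigma P_j(h)\zeta,\qquad\forall h\in H,\ \zeta\in\fn_1,
\end{equation}
where $P_j(h):\fn_1\to\fg_j$ is polynomial in $h$, $P_j(\delta_rh)=r^{j-1}P_j(h)$, and $P_\sigma\not\equiv0$.

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thmC}.ii]
Choose a unit vector $\zeta\in\fn_1$ and $h\ne1$ such that $P_\sigma(h)\zeta$ and $P_\sigma(h^{-1})\zeta$ are nonzero. This is possible because a nonzero polynomial vanishes on a closed nowhere dense set. For small $t>0$ put $p:=\exp(-t\zeta)$ and $q:=h\exp(t\zeta)$. Then
\begin{align*}
\log\pi_N(p^{-1}q)&=t(\zeta+\Ad_h\zeta)+O(t^2),\\
\log\pi_N(q^{-1}p)&=-t(\zeta+\Ad_{h^{-1}}\zeta)+O(t^2).
\end{align*}
Both vectors have $\fg_\sigma$-component of norm at least $ct$. By \eqref{eq:fib}, both $d(p,F_q)$ and $d(q,F_p)$ are at least $c't^{1/\sigma}$. As $d(p,q)$ is bounded, $\{p,q\}$ is a $C_1t^{-1/\sigma}$-graph.

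Both points are within distance $t$ of the fiber $H$. If they lie in an entire $L'$-graph, both are within distance $L't$ of its point in $H$. So $|h|\le d(p,q)\le2L't$. Take $t:=(C_1/L)^\sigma$.
\end{proof}

\subsection{Flattening a graph}
For $M\ge1$, let $D$ be the subRiemannian distance obtained by multiplying the norm of $\fn_1$ by $M$. Then $d\le D\le Md$, the two distances agree on each fiber, and \eqref{eq:fib} and \eqref{eq:half} hold for $D$ as well.

By \eqref{eq:ode} and \eqref{eq:poly}, Lemma~\ref{lem:nsw} applies to the curve $n$, with $s=\sigma$. The choice $\theta=M^{-1/\sigma}$ gives $|n(1)|\le CM^{-1/\sigma}(V+MJ)$. Moreover, $V+MJ$ is at most twice the $D$-length of $\gamma$. Let $\eps\in(0,1)$. By \eqref{eq:cone}, every $L$-graph $S$ satisfies
\begin{equation}\label{eq:flat}
D(\tau p,\tau q)\le\eps D(p,q),\qquad\forall p,q\in S,
\end{equation}
provided that $M=(C_2L/\eps)^\sigma$, for a suitable constant $C_2\ge1$.

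\begin{prop}\label{prop:flat}
Assume that $H$ is Lipschitz $(\dim N-1)$-connected. There is $\eps>0$, independent of $M$, such that every nonempty set $S$ satisfying \eqref{eq:flat} lies in a set $\Gamma$ that meets every fiber and on which $\tau$ is $\frac12$-Lipschitz for $D$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thmC}.i]
Take $\eps$ from Proposition~\ref{prop:flat} and $M=(C_2L/\eps)^\sigma$. By \eqref{eq:half}, $\Gamma$ is an entire $4$-graph for $D$. Hence it is a $4M$-graph for $d$.

If $H=\R^m$, take instead $\eps:=1/(2\sqrt m)$. Every chain $c$ from $p$ to $q$ satisfies $D(p,q)\le V(c)+MJ(c)$. So $S$ is $(\eps,\eps M)$-transverse, and Theorem~\ref{thmA}.i applies with $k=1$ and $\kappa=\sqrt m$.
\end{proof}

\subsection{Extension of flat graphs}
We follow the scheme of Lang and Schlichenmaier \cite{LS}, which uses the nerve of a Whitney cover, and we lower the dimension by Federer--Fleming projections. There are two additional difficulties: the base $Y=G/H$ has no preferred distance, and the constants must not depend on $M$.

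\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Balls and Lipschitz constants in $G$ refer to $D$. The constants $C,c$ do not depend on $M$, $\eps$, or $S$. We assume that $\eps\le10^{-3}$ and, passing to the closure, that $S$ is closed.

\smallskip\noindent\emph{Step 1: uniform charts.}
For $x\in G$ and $r>0$, define a bijection $\chi_{x,r}:Y\to\fn$ by
\[
\chi_{x,r}(gH):=\log\pi_N\big(\delta_{1/r}(x^{-1}g)\big).
\]
We claim that $(G,D)$ is $C$-doubling, and that $\fn$ has a Euclidean norm, depending on $M$, with the following properties. Here $\mathbb B$ is the closed ball of radius $2$ about $0$ in $\fn$.
\begin{enumerate}
\item[(C1)] The map $\chi_{x,r}\circ\pi$ is $C/r$-Lipschitz on $B(x,r)$.
\item[(C2)] If $\chi_{x,r}(y)\in\mathbb B$, then $F_y$ meets $B(x,r/100)$.
\item[(C3)] If $D(x,x')\le r$ and $r/9\le r'\le9r$, then $\chi_{x',r'}\circ\chi_{x,r}^{-1}$ is $C$-Lipschitz on $\mathbb B$.
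\end{enumerate}

Let $\hat G$ be the free Carnot group of the same step as $G$, with first layer $\fn_1\oplus\fh_1$ and the original scalar product. It splits as $\hat N\rtimes\hat H$, where $\hat\fn$ is the ideal generated by $\fn_1$ and $\hat\fh$ is the subalgebra generated by $\fh_1$. Let $\Pi:\hat G\to G$ be the homomorphism whose differential is $M^{-1}\mathrm{id}$ on $\fn_1$ and $\mathrm{id}$ on $\fh_1$. It maps each ball onto a $D$-ball of the same radius, which gives the doubling property. It commutes with dilations, and it maps $\hat N$ onto $N$ and $\hat H$ onto $H$. So it intertwines the charts of $\hat G$ with those of $G$.

Fix a Euclidean norm on $\hat\fn$ whose closed ball of radius $2$ is mapped by $\exp$ into $B(1,1/100)$. Give $\fn$ the quotient norm. By translating and dilating, it suffices to check (C1)--(C3) for $x=1$ and $r=1$. In $\hat G$, (C2) holds by the choice of norm. Also (C3) holds, and (C1) holds even on $B(1,3)$, by smoothness and compactness. The three properties pass to $G$ by lifting. Indeed, two points of $B(1,1)$ have lifts in $B(1,3)$ at the same distance from each other, $x'$ has a lift at the same distance from $1$, and $\Pi_*:\hat\fn\to\fn$ is $1$-Lipschitz and has a linear isometric section.

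By (C1), we can fix $c\in(0,1/3)$ such that $\|\chi_{x,r}\circ\pi\|\le1$ on $B(x,3cr)$.

\smallskip\noindent\emph{Step 2: a Whitney cover.}
For $y\in Y$ and $z\in H$, let $[y,z]$ be the point of $F_y$ at which $\tau=z$. For $p\in S$ put $\varrho_p(y):=D(p,[y,\tau p])$. By \eqref{eq:fib}, $\varrho_p(y)\le2D(p,F_y)$. By \eqref{eq:flat}, $D(p,q)\le\varrho_p(y)+\eps D(p,q)+\varrho_q(y)$, so
\begin{equation}\label{eq:three}
D(p,q)\le2\varrho_p(y)+2\varrho_q(y),\qquad\forall p,q\in S,\ y\in Y.
\end{equation}
In particular, minimizing sequences for $r_y:=\inf_{p\in S}\varrho_p(y)$ are bounded, and the infimum is attained at some $p_y\in S$. Put $x_y:=[y,\tau p_y]$. Then
\[
r_y=D(x_y,p_y)\le2D(S,F_y),
\]
and $r_y>0$ exactly on $\Omega:=Y\setminus\pi(S)$.

Suppose that $y_0\in\Omega$ and that $F_y$ contains a point $x\in B(x_{y_0},r_{y_0}/100)$. We claim that
\begin{equation}\label{eq:whit}
\tfrac13r_{y_0}\le r_y\le3r_{y_0},\quad D(p_y,p_{y_0})\le12r_{y_0},\quad D(x_y,x_{y_0})\le\tfrac1{10}r_{y_0}.
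\end{equation}
Normalize $r_{y_0}=1$. We have $r_y\le\varrho_{p_{y_0}}(y)\le2D(p_{y_0},x)\le3$, so \eqref{eq:three} gives the middle bound. Next, $D(x_y,x)=D(\tau p_y,\tau x)\le12\eps+1/100$, which gives the last bound. Finally, $1/2\le D(S,x_{y_0})\le r_y+1/10$.

We write $x_i,p_i,r_i$ for $x_{y_i},p_{y_i},r_{y_i}$. Take a maximal family $(y_i)_{i\in I}$ in $\Omega$ with $D(x_i,x_j)\ge c\min\{r_i,r_j\}$ for $i\ne j$. By maximality,
\begin{equation}\label{eq:net}
\text{for each $y\in\Omega$ there is $i\in I$ with }D(x_y,x_i)<cr_i.
\end{equation}
Put $\chi_i:=\chi_{x_i,r_i}$ and $Y_i:=\chi_i^{-1}(\mathbb B)$. By (C2), the bounds \eqref{eq:whit} hold for $y_0=y_i$ and all $y\in Y_i$. So $Y_i\subset\Omega$. Moreover, if $Y_i$ meets $Y_j$, then
\begin{equation}\label{eq:neigh}
\tfrac19r_i\le r_j\le9r_i,\qquad D(x_i,x_j)\le r_i,\qquad D(\tau p_i,\tau p_j)\le11\eps r_i.
\end{equation}
By doubling, each $Y_i$ meets at most $C$ of the sets $Y_j$.

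\smallskip\noindent\emph{Step 3: a map to a complex of dimension $\dim N$.}
Let $\Sigma\subset\ell^2(I)$ be the nerve of the cover $(Y_i)$, with the basis vectors $e_i$ as vertices. Its dimension is at most $C$. Call a map $\Phi:\Omega\to\Sigma$ \emph{$\Lambda$-admissible} if, for each $i$, its $i$-th coordinate vanishes outside $Y_i$ and $\Phi\circ\chi_i^{-1}$ is $\Lambda$-Lipschitz on $\mathbb B$. The functions $b_i:=\max\{2-\|\chi_i\|,0\}$ satisfy $\sum_ib_i\ge1$ on $\Omega$, by \eqref{eq:net}. By (C3) and \eqref{eq:neigh}, the map $\sum_ib_ie_i/\sum_ib_i$ is $C$-admissible.

We shall use the following elementary fact:
\begin{itemize}
\item[$(*)$] A map on a convex set is $\Lambda$-Lipschitz if it is $\Lambda$-Lipschitz on each member of a finite closed cover.
\end{itemize}

Suppose that $\Phi$ is $\Lambda$-admissible, with $\Lambda\ge1$, and takes values in the $j$-skeleton, with $j>\dim N$. Let $T$ be a $j$-simplex and $e_i$ one of its vertices. Only points of $Y_i$ are mapped to the interior of $T$. For $t\le1$, the set $\Phi(Y_i)$ is covered by $C(\Lambda/t)^{\dim N}$ balls of radius $t$. Comparing volumes, we find in the interior of $T$ a ball of radius $t(\Lambda,j)>0$ that misses $\Phi(\Omega)$. In every $j$-simplex, project radially from the center of this ball onto the boundary. By $(*)$, the new map is $\Lambda'(\Lambda,j)$-admissible, and it takes values in the $(j-1)$-skeleton. After at most $C$ repetitions, we obtain a $C$-admissible map $\Phi$ into the $(\dim N)$-skeleton $\Sigma'$.

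\smallskip\noindent\emph{Step 4: the section.}
Define $\Psi(e_i):=\tau p_i$. Using \eqref{eq:neigh} and the Lipschitz connectedness of $H$, extend $\Psi$ one skeleton at a time to a map $\Sigma'\to H$ that is $C\eps r_i$-Lipschitz on every simplex containing $e_i$. Set $z:=\Psi\circ\Phi$ on $\Omega$, and $z(y):=\tau p_y$ for $y\in\pi(S)$. Let
\[
\Gamma:=\{[y,z(y)]:y\in Y\}.
\]
By \eqref{eq:three}, $p_{\pi(p)}=p$ for $p\in S$, so $S\subset\Gamma$. By $(*)$ and \eqref{eq:neigh},
\begin{equation}\label{eq:loc}
z\circ\chi_i^{-1}\text{ is $C\eps r_i$-Lipschitz on }\mathbb B.
\end{equation}
If $y\in\Omega$, then $\Phi(y)$ lies in a simplex of $\Sigma'$ with a vertex $e_i$ such that $y\in Y_i$. So \eqref{eq:whit} and \eqref{eq:flat} give
\begin{equation}\label{eq:near}
D([y,z(y)],x_y)=D(z(y),\tau p_y)\le C\eps r_y.
\end{equation}
This holds trivially for $y\in\pi(S)$ too.

Let $x=[y,z(y)]$ and $x'=[y',z(y')]$, with $r_y\ge r_{y'}$, and put $t:=D(x,x')$. If $t\ge cr_y/3$, then $D(p_y,p_{y'})\le Ct$ by \eqref{eq:near}. Hence
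\[
D(z(y),z(y'))\le C\eps(r_y+r_{y'})+\eps D(p_y,p_{y'})\le C\eps t.
\]
If $t<cr_y/3$, then $y\in\Omega$, and we take $i$ as in \eqref{eq:net}. Then $y\in Y_i$, so $r_y\le3r_i$ and $t<cr_i$. For small $\eps$, \eqref{eq:near} gives $D(x,x_y)\le cr_i$. Thus $x,x'\in B(x_i,3cr_i)$, and (C1) and \eqref{eq:loc} give again $D(z(y),z(y'))\le C\eps t$.

So $\tau$ is $C\eps$-Lipschitz on $\Gamma$. It remains to choose $\eps$ so small that $C\eps\le1/2$.
\end{proof}

\begin{rem}\label{rem:conn}
Suppose that the conclusion of (\ref{thmC}.i) holds for the direct product $G=\R^\ell\times H$. The graph of a $1$-Lipschitz map from a subset of $\R^\ell$ to $H$ is a $2$-graph, and an entire $L'$-graph is the graph of an $L'$-Lipschitz map. Applying this to spheres, and using the dilations of $H$, we see that $H$ is Lipschitz $(\ell-1)$-connected. Hence, for a given Carnot group $H$, the conclusion holds for all Carnot groups $N\rtimes H$ with $\dim N=\ell$ if and only if $H$ is Lipschitz $(\ell-1)$-connected.
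\end{rem}

\end{document}
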